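\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hinf}{h_\infty}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ee}{\hfill$\Diamond$\end{example}}

\begin{document}

\title{Coarse entropy of linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coarse entropy is a large scale counterpart of topological entropy,
in which pseudoorbits are counted at lower and lower resolution.
Geller and Misiurewicz showed that for a linear map of $\R^q$ it is
the sum of the logarithms of the moduli of the eigenvalues outside the
unit circle. We give a short proof of their theorem. Instead of
building spanning sets separately in the expanding and the remaining
directions, we get the upper bound from a single comparison of volumes.
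\end{abstract}

\maketitle

\section{Introduction}

Topological entropy, introduced in~\cite{AKM}, records how fast the
number of distinguishable orbits of a map grows with time.
Bowen~\cite{B} gave a definition that makes sense in noncompact metric
spaces, and found that the entropy of a linear map of $\R^q$ is
$\log\Lambda$, where $\Lambda$ is the product of the moduli of the
eigenvalues outside the unit circle.

In coarse geometry (see~\cite{R}) bounded errors are disregarded, so
orbits give way to pseudoorbits, and only large distances tell them
apart. This led Geller and Misiurewicz~\cite{GM} to the notion of
\emph{coarse entropy}, which was studied further in~\cite{GMS}. The
central computation of~\cite{GM}, Theorem~4.3, shows that the coarse
entropy of a linear map is again $\log\Lambda$.

The difficulty is in the upper bound. In~\cite{GM} the expanding part
of the map is handled by shadowing and by covering an ellipsoid
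(Lemma~4.1). The remaining part is handled by an estimate for general
Lipschitz maps, proved with an inductively built sequence of partitions
(Lemma~4.2). Each part needs its own adapted norm, and the proof also
relies on results about embeddings, changes of metric, spanning sets
and products (3.1, 3.2, 3.5 and 3.8 there). A closely related bound is
known in control theory: a linear system with bounded disturbances can
be tracked with bounded error at any data rate above $\log\Lambda$
(see~\cite{TM,MS}). There it is proved by designing a quantizer.

The aim of this note is to prove the theorem without these tools. We
keep every $m$th term of a pseudoorbit and put a ball around each of
them. For separated pseudoorbits the products of those balls are
disjoint, and a linear map of determinant $1$ moves all of them into
one product set of known volume. This bounds their number, whatever the
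eigenvalues are.

Several ingredients are borrowed. Computing entropy by means of volume
goes back to~\cite{B}. Passing to every $m$th term comes from the
proofs of Theorem~3.6 and Lemma~4.2 of~\cite{GM}, and our lower bound
is the one from Lemma~4.1 there. The map of determinant $1$ is the
familiar passage from the states of a linear system to its
disturbances. What we add is the packing argument of
Lemma~\ref{pack} and its use for all eigenvalues at once. No result of
the papers cited above is assumed.

In Section~2 we recall the definition of coarse entropy and remove two
of its parameters in the linear case. In Section~3 we prove the
theorem, and explain by an example why many terms of a pseudoorbit
have to be kept.

\section{Coarse entropy}

Let $f$ be a map of a metric space $(X,d)$ to itself. We call
$x=(x_0,\dots,x_n)$ a \emph{$\delta$-pseudoorbit} of length $n$ if
$d(f(x_{i-1}),x_i)\le\delta$ for $1\le i\le n$. Two such sequences are
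compared in the metric $\max_i d(x_i,y_i)$, and a subset of a metric
space is \emph{$R$-separated} if no two of its points are closer than
$R$. Write $s(f,n,R,\delta,x_0)$ for the supremum of the sizes of
$R$-separated families of $\delta$-pseudoorbits with length $n$ and
initial point $x_0$. Following~\cite{GM}, the \emph{coarse entropy} of
$f$ is
\[
\hinf(f)=\lim_{\delta\to\infty}\lim_{R\to\infty}\limsup_{n\to\infty}
\frac1n\log s(f,n,R,\delta,x_0).
\]
The two outer limits exist by monotonicity.

From now on $X=\R^q$ with an arbitrary norm, and $f$ is linear. Then
the substitution $x_i\mapsto(x_i-f^i(x_0))/\delta$ is a bijection from
the $\delta$-pseudoorbits starting at $x_0$ to the $1$-pseudoorbits
starting at $0$, and it divides distances by $\delta$. Hence, with
$s(n,R)=s(f,n,R,1,0)$,
\[
\hinf(f)=\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\log s(n,R).
\]
Accordingly, a \emph{pseudoorbit} will mean a $1$-pseudoorbit starting
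at $0$.

We denote the closed unit ball by $B$, and normalize the volume in
$\R^q$ so that $\vol(B)=1$. Linear maps are given the operator norm,
and $A+A'$ stands for $\{a+a':a\in A,\ a'\in A'\}$.

\section{Linear maps}

We begin with the packing estimate, in which the eigenvalues play no
role.

\begin{lemma}\label{pack}
Let $m\ge1$ and $K=f^m(B)+2B$. Then $\hinf(f)\le\frac1m\log\vol(K)$.
\end{lemma}

\begin{proof}
Set $C=1+\|f\|+\dots+\|f^{m-1}\|$. If $x$ is a pseudoorbit of length
$n$, then for $0\le l\le m$ and $0\le i\le n-l$ we have
\begin{equation}\label{drift}
x_{i+l}-f^l(x_i)=\sum_{j=1}^l f^{l-j}\big(x_{i+j}-f(x_{i+j-1})\big)
\in CB.
\end{equation}
Take $R>2C^2+2C$, $n\ge m$ and $k=\lfloor n/m\rfloor$, and let $E$ be
an $R$-separated set of pseudoorbits of length $n$. To each $x\in E$
assign the set
\[
Q_x=(x_m+CB)\times(x_{2m}+CB)\times\dots\times(x_{km}+CB)
\subset(\R^q)^k.
\]

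These sets are pairwise disjoint. Indeed, if $Q_x$ meets $Q_y$, then
$\|x_{jm}-y_{jm}\|\le2C$ for $0\le j\le k$. Writing any $i\le n$ as
$jm+l$ with $0\le l<m$, we get from~\eqref{drift} that
$\|x_i-y_i\|\le2C\|f^l\|+2C<R$. Thus $x=y$.

Now consider the linear map
\[
T(z_1,\dots,z_k)=\big(z_j-f^m(z_{j-1})\big)_{j=1}^k,
\qquad\text{where }z_0=0.
\]
It is triangular with ones on the diagonal, so it is a volume
preserving bijection. For $z\in Q_x$, the $j$th component of $T(z)$
equals
\[
(z_j-x_{jm})+\big(x_{jm}-f^m(x_{(j-1)m})\big)
+f^m\big(x_{(j-1)m}-z_{j-1}\big),
\]
which by~\eqref{drift} lies in $CB+CB+Cf^m(B)=CK$. Therefore the sets
$T(Q_x)$, each of volume $C^{qk}$, are disjoint subsets of $(CK)^k$,
whose volume is $C^{qk}\vol(K)^k$. Since $\vol(K)\ge1$, this gives
$|E|\le\vol(K)^k\le\vol(K)^{n/m}$, and the lemma follows.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.3]{GM}}]\label{main}
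Let $f:\R^q\to\R^q$ be a linear map with complex eigenvalues
$\lambda_1,\dots,\lambda_q$, listed with multiplicities, and let
$\Lambda=\prod_{i=1}^q\max(1,|\lambda_i|)$. Then
$\hinf(f)=\log\Lambda$.
\end{theorem}

\begin{proof}
Write $\R^q=U\oplus V$, where $U$ and $V$ are the invariant subspaces
on which the eigenvalues of $f$ have modulus greater than $1$ and at
most $1$, respectively. Then $|\det(f|_U)|=\Lambda$.

Fix $t>1$, and let $g$ be the linear map equal to $tf$ on $U$ and to
multiplication by $t$ on $V$. It commutes with $f$, and
$|\det g|=t^q\Lambda$. All eigenvalues of $g^{-1}f$ and of $g^{-1}$
have modulus at most $1/t$, so the powers of both maps tend to zero.
Choose $m\ge1$ with $\|g^{-m}f^m\|+2\|g^{-m}\|\le1$. Then
\[
f^m(B)+2B\subset g^m(B),
\]
and Lemma~\ref{pack} gives $\hinf(f)\le\log(t^q\Lambda)$. Letting
$t\to1$, we obtain $\hinf(f)\le\log\Lambda$.

For the reverse inequality we may assume that $U\ne\{0\}$, since
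otherwise $\log\Lambda=0$. Every point of $A=f^{n-1}(B\cap U)$ is the
last term of a pseudoorbit $(0,u,f(u),\dots,f^{n-1}(u))$ with
$u\in B\cap U$. Hence a maximal $R$-separated subset of $A$ has at
most $s(n,R)$ points. The balls of radius $R$ in $U$ around those
points cover $A$, so comparing volumes in $U$ we get
$s(n,R)\,R^{\dim U}\ge\Lambda^{n-1}$. Thus $\hinf(f)\ge\log\Lambda$.
\end{proof}

For the lower bound it was enough to look at last terms. In general,
however, they account for only a small part of $s(n,R)$.

\begin{example}\label{id}
Let $f$ be the identity on $\R$, and let $R$ be a positive integer.
Divide $n=kR$ steps into $k$ blocks of $R$ steps. In each block either
stand still, or move by $1$ to the right at every step. This produces
$2^k$ pseudoorbits, and any two of them are at distance $R$ at the end
of the first block in which they differ. Therefore
\[
\limsup_{n\to\infty}\frac1n\log s(n,R)\ge\frac{\log2}R>0,
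\]
although their last terms take only $k+1$ values. Since $\hinf(f)=0$,
we also see that no fixed $R$ gives the value of the coarse entropy.
\ee

\end{document}
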